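\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notes}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fQ}{\mathfrak{Q}}

\begin{document}

\title{Galois Groups of Number Fields With Large P\'olya Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The P\'olya group $\Po(K)$ of a Galois number field $K$ consists of the ideal classes that contain a Galois invariant ideal. We study its index in the class group for an arbitrary finite Galois group $G$, with no assumption on the signature or the regulator. We prove that the index is at least a constant times a fixed positive power of the class number $h_K$, unless $G$ has a subgroup of prime order with cyclic normalizer. Outside this class of groups, a field with bounded P\'olya index, or with one class in each genus, therefore has bounded class number. If no non-trivial Sylow subgroup of $G$ is cyclic with a normal complement, we obtain $\#\Po(K)\ll\sqrt{h_K}$, which squares the class number bound of Brumer and Rosen. We also show that, for a nilpotent group of composite order, the fields of bounded P\'olya index have density zero. All the results are unconditional.
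\end{abstract}
\maketitle

\section{Introduction}

In Articles 303 and 304 of \cite{Gauss}, Gauss asks how often the principal genus of binary quadratic forms consists of a single class. For negative discriminants, Chowla \cite{Chowla} proved that this happens only finitely many times. For positive discriminants, it is now expected to happen a positive proportion of the time. In these cases the class group can be large, but the ramified primes account for all of it. We ask for which Galois groups this can occur.

Let $G$ be a finite group of order $n>1$. By a \emph{$G$-field} we mean a Galois extension $K/\Q$ with group $G$. There are two standard ways to measure the part of the class group $\Cl(K)$ that comes from ramification.

\begin{definition}
The \emph{P\'olya group} $\Po(K)$ of a $G$-field $K$ is the group of classes of $G$-invariant ideals, and $[\Cl(K):\Po(K)]$ is the \emph{P\'olya index}. The \emph{genus number} $g_K$ is the degree over $K$ of the largest unramified extension of the form $KK_*$ with $K_*/\Q$ abelian.
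\end{definition}

Write $e_q$ for the ramification index of a prime $q$ in $K$, and put
\[
E_K=\prod_q e_q .
\]
The group $\Gal(K_*/\Q)$ is generated by its inertia groups, so $g_K\mid E_K$. The following is proved in \cite{BR} and \cite[Section 3]{Zantema}. Here and below, implied constants depend only on $n$ unless stated otherwise.

\begin{theorem}[Brumer--Rosen, Zantema]\label{thm:BR}
For a $G$-field $K$ with unit group $U_K$, we have $\#\Po(K)=E_K/\#H^1(G,U_K)$. In particular $\#\Po(K)\asymp E_K$, and
\begin{equation}\label{eq:BR}
h_K\gg E_K .
\end{equation}
\end{theorem}

Thus the P\'olya index and $h_K/g_K$ are both at least $h_K/E_K$, and the problem is to improve \eqref{eq:BR}. Louboutin \cite{Louboutin} and Emmelin \cite{Emmelin} treated imaginary abelian fields. Akbary and Maarefparvar \cite{AM} treated families of solvable CM-fields, and also proved the following.

\begin{theorem}[Akbary--Maarefparvar]
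Let $K$ run through Galois number fields whose discriminants $d_K$ and regulators $R_K$ satisfy $[K:\Q]/\log |d_K|\to0$ and $\limsup\,(\log R_K/\log |d_K|)<1/2$. Then $h_K^{\epsilon}/E_K\to\infty$ for every $\epsilon>0$.
\end{theorem}

These results come from lower bounds for $h_KR_K$. They say nothing about a totally real field whose regulator may be large, and the recent zero-free half-plane for Dirichlet $L$-functions \cite{OpenAI} does not change this. Indeed, Emmelin \cite{Emmelin} conjectures that infinitely many Galois fields have P\'olya index one.

In this paper we show that, for most $G$, the Galois group alone forces a power improvement of \eqref{eq:BR}.

\begin{definition}
A finite group is of \emph{Gauss type} if it has a subgroup of prime order whose normalizer is cyclic.
\end{definition}

Non-trivial cyclic groups and Frobenius groups with cyclic complement are of Gauss type. By Lemma \ref{lem:group}, non-cyclic nilpotent groups, perfect groups, and the symmetric groups $S_r$ with $r\ge4$ are not. Our main result is the following.

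\begin{theorem}\label{thm:main}
Suppose that $G$ is not of Gauss type. Let $m$ be the largest order of an element of $G$, and put $\delta=1/(1+\log_2m)$. Then every $G$-field $K$ satisfies
\[
\frac{h_K}{E_K}\gg 2^{s_K}\qquad\text{and}\qquad \frac{h_K}{E_K}\gg h_K^{\delta},
\]
where $s_K$ is the number of ramified primes. The same bounds hold for $[\Cl(K):\Po(K)]$ and for $h_K/g_K$.
\end{theorem}

For these groups, the P\'olya index problem and the one class in each genus problem thus reduce to the class number problem.

\begin{corollary}\label{cor:main}
Suppose that $G$ is not of Gauss type, and let $t\ge1$. The $G$-fields with P\'olya index at most $t$, or with $h_K\le tg_K$, have a bounded number of ramified primes, and only finitely many groups occur as their class groups.
\end{corollary}

Under a stronger condition on $G$, the exponent can be taken to be $1/2$.

\begin{theorem}\label{thm:sqrt}
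Suppose that there is no prime $p\mid n$ for which $G$ has both a cyclic Sylow $p$-subgroup and a normal $p$-complement. Then every $G$-field $K$ satisfies $h_K\gg E_K^2$. In particular,
\[
\#\Po(K)\ll\sqrt{h_K}\qquad\text{and}\qquad g_K\ll\sqrt{h_K}.
\]
\end{theorem}

This applies to all non-cyclic $p$-groups, to all perfect groups, and to $S_r$ for $r\ge4$. By contrast, the Ostrowski ideals of a field of degree $r\geq 3$ whose normal closure has group $S_r$ always generate its class group (see \cite{CH} and the introduction of \cite{AM}).

Both theorems follow from an estimate for the contribution of each ramified prime. Let $S$ be the set of primes $q\nmid n$ that ramify in $K$. For $q\in S$, let $I\subseteq D$ be the inertia and decomposition groups of a prime of $K$ above $q$. Then $I$ and $D/I$ are cyclic.

\begin{definition}\label{def:special}
Let $q\in S$, let $p$ be a prime dividing $e_q$, and let $Z$ be the subgroup of order $p$ of $I$. We call $q$ \emph{$p$-special} if the Sylow $p$-subgroups of $G$ are cyclic and
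\[
N_G(Z)=C_G(Z)=D .
\]
We put $w_p(q)=1$ if $q$ is $p$-special, and $w_p(q)=2$ otherwise.
\end{definition}

\begin{theorem}\label{thm:local}
For every finite group $G$, every $G$-field $K$, and every prime $p$, we have
\[
v_p(h_K)\ \ge\ \sum_{q\in S}w_p(q)\,v_p(e_q)-O(1).
\]
\end{theorem}

Neither weight can be increased in general. Part (i) of the next result is essentially due to Yahagi \cite{Yahagi} (see \cite[Section 3]{Emmelin}). We include a proof because part (ii) uses the construction.

\begin{theorem}\label{thm:sharp}
Let $s\ge2$.
\begin{itemize}
\item[(i)] For every prime power $p^r>1$, there are infinitely many real cyclic fields $K$ of degree $p^r$ with $s_K=s$ such that $\Po(K)$ is the Sylow $p$-subgroup of $\Cl(K)$ and has order $p^{r(s-1)}$.
\item[(ii)] There are infinitely many real bi-quadratic fields $K$ with $E_K=2^s$ and $v_2(h_K)=2s+O(1)$.
\end{itemize}
\end{theorem}

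Finally, we return to Gauss's question about frequency. Let $N_G(X)$ be the number of $G$-fields whose product of ramified primes is at most $X$, and let $N_{G,t}(X)$ count those among them with P\'olya index at most $t$.

\begin{theorem}\label{thm:density}
Let $t\ge1$.
\begin{itemize}
\item[(i)] If $G$ is solvable and not of Gauss type, then there is $C=C(n,t)$ such that
\[
N_{G,t}(X)\ll_t \frac{X(\log\log X)^{C}}{\log X}\qquad (X\geq 100).
\]
\item[(ii)] If $G$ is nilpotent and $n$ is composite, then $N_{G,t}(X)/N_G(X)\to0$ as $X\to\infty$.
\end{itemize}
The same holds for the fields with $h_K\le tg_K$.
\end{theorem}

\begin{notes}
(i) We do not prove Emmelin's conjecture. Nor do we prove that the conclusion of Theorem \ref{thm:main} fails for the groups of Gauss type. For $G=\Z/2\Z$ that would require real quadratic fields with very large regulators. Theorem \ref{thm:sharp} concerns only the $p$-part of the class number.

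(ii) The phenomenon behind Theorem \ref{thm:main} is known in special cases. For non-cyclic abelian $p$-extensions, classes beyond the genus field were constructed by Fr\"ohlich \cite{Frohlich} and by Cornell and Rosen \cite{CR}. For $G=(\Z/p\Z)^2$, Theorem \ref{thm:sqrt} follows at once from genus theory and the Brauer--Kuroda relation. Lower bounds for ranks of class groups in terms of ramification are given in \cite{RZ}, \cite{Cornell}, and \cite{Wang}, and, for abelian $G$, in \cite{Liu}. To our knowledge, the results for arbitrary $G$ and the criterion in terms of normalizers are new.
\end{notes}

To prove Theorem \ref{thm:local}, we climb from the fixed field of a Sylow $p$-subgroup up to $K$ in steps of degree $p$. By genus theory, each prime that ramifies in a step contributes a factor $p$ to the class number. We show that it contributes a second factor when the step is non-central, or when it lies on top of a non-cyclic $p$-extension. This uses the Greenberg--Wiles formula. The remaining cases follow from Brauer's class number relation and a count of orbits.

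Section \ref{sec:step} treats a single step of degree $p$, and Section \ref{sec:local} proves Theorem \ref{thm:local}. Theorems \ref{thm:main} and \ref{thm:sqrt} are deduced in Section \ref{sec:main}, and Theorems \ref{thm:sharp} and \ref{thm:density} in Section \ref{sec:other}. Section \ref{sec:table} records the resulting exponents for small groups.

\medskip
\noindent\textbf{Notation.} For a number field $F$, we write $\Cl(F)$, $h_F$, $U_F$, $\mathcal I_F$, $\mathcal P_F$, and $G_F$ for its class group, class number, unit group, group of fractional ideals, group of principal ideals, and absolute Galois group. For a place $v$, we write $G_v$ for the absolute Galois group of the completion. The $p$-adic valuation is $v_p$. With $p$ fixed, we put $a(F)=v_p(h_F)$, and $\dim$ denotes dimension over $\F_p$. The normalizer and centralizer of a subgroup $Z$ of $G$ are $N_G(Z)$ and $C_G(Z)$.

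\section{Genus theory in a step of prime degree}\label{sec:step}

In this section and the next, $p$ is a prime dividing $n$, and $k$, $F$, $L$ are subfields of the $G$-field $K$. For a cyclic extension $L/F$ of degree $p$, let $B(L/F)$ be the Sylow $p$-subgroup of the cokernel of the extension map $\Cl(F)\to\Cl(L)$. The first two lemmas are standard. They provide a subgroup and a quotient of $B(L/F)$.

\begin{lemma}\label{lem:sub}
Let $L/F$ be cyclic of degree $p$.
\begin{itemize}
\item[(i)] We have $v_p(\#B(L/F))=a(L)-a(F)+O(1)$.
\item[(ii)] Let $V$ be the $\F_p$-vector space whose basis is the set of prime ideals of $L$ ramified over $F$. The map $V\to B(L/F)$ that sends a prime to its class has a kernel of dimension $O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $Z=\Gal(L/F)$. By Hilbert's Theorem 90, $\mathcal P_L^Z/\mathcal P_F\simeq H^1(Z,U_L)$. This group is killed by $p$ and is a subquotient of $U_L$, so its dimension is at most $n$. It contains the kernel $(\mathcal I_F\cap\mathcal P_L)/\mathcal P_F$ of $\Cl(F)\to\Cl(L)$, which proves (i).

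For (ii), note that $V=\mathcal I_L^Z/\mathcal I_F$. The kernel of $V\to\mathcal I_L/\mathcal I_F\mathcal P_L$ is the image of $\mathcal P_L^Z/\mathcal P_F$.
\end{proof}

Let $T$ be a finite set of prime ideals of $F$ not dividing $p$. Let $F_T$ be the largest abelian extension of $F$ of exponent dividing $p$ that is unramified at all places outside $T$, including the infinite ones. Put $X_T=\Gal(F_T/F)$.

\begin{lemma}\label{lem:quot}
Let $L/F$ be cyclic of degree $p$, and suppose that every prime in $T$ ramifies in $L$. Then the Artin map induces a homomorphism $B(L/F)\to X_T$ whose image has index at most $p$. If $L$ and $F$ are Galois over $k$ and $T$ is Galois stable, then this homomorphism is $\Gal(L/k)$-equivariant.
\end{lemma}

\begin{proof}
The primes in $T$ are tame in $F_T/F$, with ramification index dividing $p$. By Abhyankar's lemma, $LF_T/L$ is unramified everywhere. The Artin map therefore sends $\Cl(L)$ equivariantly onto $\Gal(F_T/F_T\cap L)$. The class of an ideal $\mathfrak a$ prime to $T$ goes to the Artin symbol of $N_{L/F}\mathfrak a$. If $\mathfrak a$ is extended from $F$, its norm is a $p$-th power, so the symbol is trivial.
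\end{proof}

To bound $X_T$ from below we use the following consequence of global duality (see \cite[Theorem 8.7.9]{NSW}).

\begin{theorem}[Greenberg--Wiles]\label{thm:GW}
Let $M$ be a finite $G_k$-module killed by $p$, and put $M^*=\Hom(M,\mu_p)$. For each place $v$ of $k$, let $\mathcal L_v$ be a subgroup of $H^1(G_v,M)$, equal to the unramified subgroup for almost all $v$. Let $H^1_{\mathcal L}$ be the group of classes in $H^1(G_k,M)$ that restrict into every $\mathcal L_v$. Then
\[
\#H^1_{\mathcal L}\ \ge\ \frac{\#H^0(G_k,M)}{\#H^0(G_k,M^*)}\prod_v\frac{\#\mathcal L_v}{\#H^0(G_v,M)} .
\]
\end{theorem}

\begin{lemma}\label{lem:GW}
Let $F/k$ be Galois with group $Q$, and let $M$ be an $\F_p[Q]$-module of dimension at most $n$. Let $\Sigma$ be a finite set of prime ideals of $k$ not dividing $p$, and let $T$ be the set of primes of $F$ above $\Sigma$. Then
\[
\dim\Hom_Q(X_T,M)\ \ge\ \sum_{v\in\Sigma}\dim\Hom_{G_v}(M,\mu_p)-O(1).
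\]
\end{lemma}

\begin{proof}
We apply Theorem \ref{thm:GW} with the following local conditions. For $v\in\Sigma$, take $\mathcal L_v=H^1(G_v,M)$. By the local Euler characteristic formula and local duality, the factor at $v$ is
\[
\#H^2(G_v,M)=\#\Hom_{G_v}(M,\mu_p).
\]
At the other finite places, take the unramified subgroup. Its factor is $1$, whether or not $M$ is ramified. At the infinite places, take $\mathcal L_v=0$. These places and the term $H^0(G_k,M^*)$ together lose a factor of at most $(\#M)^{n+1}$. Hence $\dim H^1_{\mathcal L}$ satisfies the stated bound.

The restriction of a class in $H^1_{\mathcal L}$ to $G_F$ is a $Q$-equivariant homomorphism $G_F\to M$. It is trivial on the inertia groups of the finite places outside $T$ and on the decomposition groups of the infinite places, so it factors through $X_T$. The kernel of the restriction map lies in $H^1(Q,M)$, which has dimension at most $n^2$.
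\end{proof}

We now come to the main result of this section.

\begin{proposition}\label{prop:step}
Let $k\subseteq F\subset L$, where $F$ and $L$ are Galois over $k$ and $[L:F]=p$. Let $\Sigma$ be a set of $t$ prime ideals of $k$, not dividing $p$, such that the primes of $F$ above $\Sigma$ ramify in $L$. Then
\begin{equation}\label{eq:one}
a(L)-a(F)\ge t-O(1).
\end{equation}
Moreover,
\begin{equation}\label{eq:two}
a(L)-a(F)\ge 2t-O(1)
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $\Gal(F/k)$ is a non-cyclic $p$-group;
\item[(b)] $\Gal(L/F)$ is not central in $\Gal(L/k)$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\Gamma=\Gal(L/k)$, $Z=\Gal(L/F)$, $Q=\Gamma/Z$, and $B=B(L/F)$. Let $T$ be the set of primes of $F$ above $\Sigma$. By Lemmas \ref{lem:sub}(i) and \ref{lem:quot},
\begin{equation}\label{eq:X}
a(L)-a(F)\ge\dim X_T-O(1).
\end{equation}
Conjugation makes $Z$ a one-dimensional $\F_p[Q]$-module. For $v\in\Sigma$, the group $Z$ embeds in the tame inertia group of $L/k$ at $v$. Since $G_v$ acts on tame inertia through the cyclotomic character, we have
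\begin{equation}\label{eq:tame}
Z\simeq\mu_p\quad\text{as $G_v$-modules}.
\end{equation}
Lemma \ref{lem:GW} with $M=Z$ now gives
\begin{equation}\label{eq:r}
r:=\dim\Hom_Q(X_T,Z)\ge t-O(1).
\end{equation}
Together with \eqref{eq:X}, this proves \eqref{eq:one}.

\smallskip
\noindent\emph{Case (a).} The $p$-group $Q$ acts trivially on $Z$. By \eqref{eq:tame}, $G_v$ then acts trivially on $\mu_p$ for $v\in\Sigma$. Let $M$ be the augmentation ideal of $\F_p[Q]$. The quotient $M/M^2$ has trivial action and is isomorphic to the Frattini quotient of $Q$, so its dimension is at least $2$. Hence $\dim\Hom_{G_v}(M,\mu_p)\ge2$ for all $v\in\Sigma$. By Lemma \ref{lem:GW},
\[
\dim X_T=\dim\Hom_Q(X_T,\F_p[Q])\ge\dim\Hom_Q(X_T,M)\ge2t-O(1).
\]
Now \eqref{eq:two} follows from \eqref{eq:X}.

\smallskip
\noindent\emph{Case (b).} A basis of $\Hom_Q(X_T,Z)$ defines an equivariant surjection $X_T\to Z^{\oplus r}$. By Lemma \ref{lem:quot}, we get a $\Gamma$-equivariant map
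\[
\varphi:B\to Z^{\oplus r}
\]
whose image has dimension at least $r-1$. Since $Z$ is not central, $Z^{\oplus r}$ has no non-zero invariants. Thus $B^\Gamma\subseteq\ker\varphi$.

For each $v\in\Sigma$, the sum of the primes of $L$ above $v$ is a $\Gamma$-invariant vector in the space $V$ of Lemma \ref{lem:sub}. These $t$ vectors are independent, so Lemma \ref{lem:sub}(ii) gives $v_p(\#B^\Gamma)\ge t-O(1)$. Therefore
\[
v_p(\#B)\ge (r-1)+t-O(1).
\]
By \eqref{eq:r} and Lemma \ref{lem:sub}(i), we obtain \eqref{eq:two}.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

We first treat non-cyclic $p$-extensions. The smallest case needs the following theorem of Brauer \cite{Brauer}.

\begin{theorem}[Brauer]
Let integers $c_H$, indexed by the subgroups $H$ of $G$, satisfy $\sum_Hc_H\Ind_H^G1=0$. Then $\prod_Hh_{K^H}^{c_H}$ takes only finitely many values as $K$ runs through the $G$-fields.
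\end{theorem}

Suppose that $\Gal(L/k)\simeq(\Z/p\Z)^2$, and let $L_0,\dots,L_p$ be the intermediate fields of degree $p$ over $k$. Each non-trivial character of $\Gal(L/k)$ factors through exactly one of the groups $\Gal(L_i/k)$. This gives a relation among permutation characters. Inflating it to $\Gal(K/k)$, inducing to $G$, and applying Brauer's theorem, we get
\begin{equation}\label{eq:Brauer}
a(L)-a(k)=\sum_{i=0}^p\bigl(a(L_i)-a(k)\bigr)+O(1).
\end{equation}

\begin{proposition}\label{prop:pgroup}
Suppose that $L/k$ is Galois and that $P=\Gal(L/k)$ is a non-cyclic $p$-group. Then
\[
a(L)-a(k)\ \ge\ 2\sum_{v\nmid p}v_p\bigl(e_v(L/k)\bigr)-O(1),
\]
where $v$ runs through the prime ideals of $k$ and $e_v(L/k)$ is the ramification index.
\end{proposition}

\begin{proof}
We use induction on $\#P$. There are at most $\log_2n$ steps, so the accumulated error is $O(1)$.

Let $P\simeq(\Z/p\Z)^2$, and let $t$ be the number of ramified primes $v\nmid p$. The inertia group of such a prime is cyclic, so it has order $p$. Hence $v$ ramifies in exactly $p$ of the fields $L_i$. Applying \eqref{eq:one} to each $L_i/k$ and using \eqref{eq:Brauer}, we get
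\[
a(L)-a(k)\ge pt-O(1)\ge2t-O(1).
\]

In every other case, $P$ has a central subgroup $Z$ of order $p$ such that $P/Z$ is non-cyclic. Indeed, if the Frattini subgroup is non-trivial, we take $Z$ in its intersection with the center. If it is trivial, then $P$ is elementary abelian of rank at least $3$, and any $Z$ will do.

Put $F=L^Z$, and let $\Sigma$ be the set of $v\nmid p$ whose inertia groups in $P$ contain $Z$. We have $e_v(L/k)=p\,e_v(F/k)$ for $v\in\Sigma$, and $e_v(L/k)=e_v(F/k)$ for the other $v\nmid p$. Case (a) of Proposition \ref{prop:step} gives $a(L)-a(F)\ge2\#\Sigma-O(1)$. Adding the inductive bound for $F/k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We may assume that $p\mid n$. Then $p\notin S$. Let $P$ be a Sylow $p$-subgroup of $G$, and put $c_q=v_p(e_q)$. For a prime $\fQ$ of $K$, write $I_\fQ$ and $D_\fQ$ for its inertia and decomposition groups. By Sylow's theorems, above each $q\in S$ there is a prime $\fQ_q$ such that
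\begin{equation}\label{eq:choice}
\#(I_{\fQ_q}\cap P)=p^{c_q}.
\end{equation}
We consider three cases.

\smallskip
\noindent\emph{Case 1. $P$ is not cyclic.} Apply Proposition \ref{prop:pgroup} to $K/K^P$, keeping only the primes of $K^P$ below the $\fQ_q$. By \eqref{eq:choice}, we get $a(K)\ge2\sum_{q\in S}c_q-O(1)$.

\smallskip
In the other two cases $P$ is cyclic, say of order $p^b$. Let $P_j$ be its subgroup of order $p^j$, and put $K_j=K^{P_j}$. Then
\begin{equation}\label{eq:chain}
a(K)\ge\sum_{j=1}^b\bigl(a(K_{j-1})-a(K_j)\bigr).
\end{equation}
For $q\in S$, let
\[
Y_j(q)=\{\fQ\mid q\ :\ P_j\subseteq I_\fQ\}.
\]
The primes in $Y_j(q)$ are totally ramified in $K/K_j$. They therefore lie over distinct primes of $K_j$, each of which ramifies in $K_{j-1}$. By \eqref{eq:choice}, we have $\fQ_q\in Y_j(q)$ for $j\le c_q$.

\smallskip
\noindent\emph{Case 2. $P$ is cyclic and $N_G(P_1)\ne C_G(P_1)$.} The group $P$ is a Sylow subgroup of the normal subgroup $C_G(P_1)$ of $N_G(P_1)$. By the Frattini argument, $N_G(P)$ acts non-trivially on $P_1$. Raising to the power $p^{j-1}$ gives an equivariant isomorphism $P_j/P_{j-1}\to P_1$, so $N_G(P)$ acts non-trivially on every $P_j/P_{j-1}$.

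Let $k$ be the fixed field of $N_G(P)$. All the fields $K_j$ are Galois over $k$. Apply case (b) of Proposition \ref{prop:step} to $k\subseteq K_j\subset K_{j-1}$, taking for $\Sigma$ the primes of $k$ below those $\fQ_q$ with $c_q\ge j$. This gives
\[
a(K_{j-1})-a(K_j)\ge2\,\#\{q\in S:c_q\ge j\}-O(1).
\]
By \eqref{eq:chain}, we again get $a(K)\ge2\sum_{q\in S}c_q-O(1)$.

\smallskip
\noindent\emph{Case 3. $P$ is cyclic and $N_G(P_1)=C_G(P_1)$.} Apply \eqref{eq:one} with $k=F=K_j$ and $L=K_{j-1}$. By \eqref{eq:chain},
\[
a(K)\ge\sum_{q\in S}\sum_{j=1}^{c_q}\#Y_j(q)-O(1).
\]
Fix $q\in S$ with $c=c_q\ge1$, and write $Y_j=Y_j(q)$. The inner sum is at least $c$. It remains to show that it is at least $2c$ when $q$ is not $p$-special.

In that case, $D_{\fQ_q}$ is a proper subgroup of $N_G(P_1)$. The $N_G(P_1)$-orbit of $\fQ_q$ lies in $Y_1$, so $\#Y_1\ge2$. Let $i$ be the largest integer $j\le c$ with $\#Y_j\ge2$. Since $Y_1\supseteq Y_2\supseteq\cdots$, we are done if $i=c$.

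Suppose that $i<c$, so that $Y_{i+1}=\{\fQ_q\}$. The group $P_c$ acts on the non-empty set $Y_i\setminus\{\fQ_q\}$. We claim that every $\fQ$ in this set has stabilizer $P_i$. If not, then $P_{i+1}\subseteq D_\fQ$. The Sylow $p$-subgroup $R$ of $I_\fQ$ has order $p^c$ and is normal in $D_\fQ$. So $RP_{i+1}$ is a $p$-subgroup of $G$, and is therefore cyclic. This forces $P_{i+1}\subseteq R$, that is, $\fQ\in Y_{i+1}$, a contradiction.

It follows that $\#Y_j\ge1+p^{c-i}$ for all $j\le i$. Hence
\[
\sum_{j=1}^c\#Y_j\ge c+ip^{c-i}\ge c+i(c-i+1)\ge2c.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sqrt}}\label{sec:main}

We first determine what the existence of special primes says about $G$.

\begin{lemma}\label{lem:group}
\begin{itemize}
\item[(i)] Let $Z\subseteq G$ have prime order $p$. Suppose that $N_G(Z)=C_G(Z)$ and that this group has cyclic Sylow $p$-subgroups. Then $G$ has cyclic Sylow $p$-subgroups and a normal $p$-complement.
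\item[(ii)] If some $q\in S$ is $p$-special for every prime $p\mid e_q$, then $G$ is of Gauss type.
\item[(iii)] Non-cyclic nilpotent groups, perfect groups, and the groups $S_r$ with $r\ge4$ are not of Gauss type.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $R$ be a Sylow $p$-subgroup of $N_G(Z)$, and let $P\supseteq R$ be a Sylow $p$-subgroup of $G$. Since $Z$ is characteristic in $R$, we have $N_P(R)\subseteq N_G(Z)$. So $N_P(R)=R$, and hence $P=R$.

Now $N_G(P)\subseteq N_G(Z)$ acts trivially on $Z$. The automorphisms of the cyclic group $P$ that fix $Z$ pointwise form a $p$-group, while $N_G(P)/C_G(P)$ has order prime to $p$. Hence $N_G(P)=C_G(P)$, and Burnside's transfer theorem gives a normal $p$-complement.

(ii) Let $I\subseteq D$ be as in Definition \ref{def:special}. For $p\mid e_q$, let $I_p$ be the Sylow $p$-subgroup of $I$. Since $D$ centralizes the subgroup of order $p$ of $I_p$, it acts on $I_p$ through a $p$-group. A Sylow $p$-subgroup of $D$ is cyclic and contains $I_p$, so this action is trivial. Thus $I$ is central in $D$. As $D/I$ is cyclic, $D$ is abelian.

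The Sylow $p$-subgroup of $D$ is cyclic for $p\mid e_q$, and it embeds in $D/I$ for $p\nmid e_q$. Therefore $D$ is cyclic. By assumption, $D$ is the normalizer of a subgroup of prime order.

(iii) Suppose that $Z$ has order $p$ and $N_G(Z)$ is cyclic. By (i), $G$ has a quotient of order $p$ and cyclic Sylow $p$-subgroups. This excludes perfect groups and $S_r$ for $r\ge4$. If $G$ is nilpotent, its other Sylow subgroups lie in $N_G(Z)$, so $G$ is cyclic.
\end{proof}

The primes dividing $n$ contribute $O(1)$ to $s_K$ and a bounded factor to $E_K$. So, on multiplying the bounds of Theorem \ref{thm:local} over all $p\mid n$, we obtain
\begin{equation}\label{eq:global}
\frac{h_K}{E_K}\ \gg\ \prod_{q\in S}\ \prod_{\substack{p\mid e_q\\ w_p(q)=2}}p^{v_p(e_q)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:group}(ii), each $q\in S$ contributes a factor of at least $2$ to \eqref{eq:global}. Hence $h_K/E_K\gg2^{s_K}$. Tame inertia groups are cyclic, so $e_q\le m$ for $q\in S$. Thus
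\[
E_K\ll m^{s_K}\ll(h_K/E_K)^{\log_2m},
\]
and so $h_K\ll(h_K/E_K)^{1+\log_2m}$. The last assertion holds because $\#\Po(K)$ and $g_K$ divide $E_K$.
\end{proof}

Corollary \ref{cor:main} follows immediately.

\begin{proof}[Proof of Theorem \ref{thm:sqrt}]
By Lemma \ref{lem:group}(i), no $q\in S$ is $p$-special for any $p$. The right-hand side of \eqref{eq:global} is then $\prod_{q\in S}e_q\gg E_K$.
\end{proof}

\section{Proofs of the sharpness and density theorems}\label{sec:other}

\subsection{Proof of Theorem \ref{thm:sharp}}

\begin{proof}
(i) For a prime $q_i\equiv1\pmod{2p^r}$, let $k_i$ be the subfield of degree $p^r$ of $\Q(\mu_{q_i})$. It is real. Choose any such prime $q_1$. For $i=2,\dots,s$, choose a new prime $q_i$ that is inert in $k_1$ and splits completely in
\[
\Q\bigl(\mu_{2p^rq_2\cdots q_{i-1}},\sqrt[p]{q_2},\dots,\sqrt[p]{q_{i-1}}\bigr).
\]
This field is unramified at $q_1$, so it is linearly disjoint from $k_1$. By Chebotarev's theorem there are infinitely many choices for $q_i$. By construction, $q_i$ is a $p$-th power modulo $q_j$ whenever $i,j\ge2$ and $i\ne j$.

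Put $H=k_1\cdots k_s$, and identify $\Gal(H/\Q)$ with $(\Z/p^r\Z)^s$. The standard basis vector $\tau_i$ generates the inertia group at $q_i$. Let $W$ be the subgroup of vectors with coordinate sum zero, and let $K=H^W$. Then $K$ is real and cyclic of degree $p^r$, each $q_i$ is totally ramified in $K$, and $H/K$ is unramified.

Let $G=\Gal(K/\Q)$, and let $A$ be the Sylow $p$-subgroup of $\Cl(K)$. The Artin map sends the coinvariants $A_G$ onto $W$. By Chevalley's ambiguous class number formula,
\[
\#A_G=\#A^G\le p^{r(s-1)}=\#W,
\]
so $A_G\simeq W$.

Let $\mathfrak q_i$ be the prime of $K$ above $q_i$. For $j\ne i$, the $j$-th coordinate of its Artin symbol is the Frobenius of $q_i$ in $k_j$. Hence, for $i\ge2$, this symbol is congruent modulo $pW$ to a unit multiple of $\tau_1-\tau_i$. These elements generate $W$, so the submodule $\Po(K)$ of $A$ maps onto $A_G$. Nakayama's lemma over the local ring $\Z_p[G]$ gives $\Po(K)=A$. In particular $A=A_G\simeq W$.

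(ii) Take $p^r=2$ in the above construction, and let
\[
K=\Q\bigl(\sqrt{q_1\cdots q_{s-1}},\sqrt{q_s}\bigr).
\]
Then $E_K=2^s$. By the proof of (i), the fields $\Q(\sqrt{q_1\cdots q_{s-1}})$, $\Q(\sqrt{q_1\cdots q_s})$, and $\Q(\sqrt{q_s})$ have $2$-class numbers $2^{s-2}$, $2^{s-1}$, and $1$. Now \eqref{eq:Brauer} gives $v_2(h_K)=2s+O(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:density}}

For cyclic groups we use the following special case of the results of \cite[Section 2]{Wood}.

\begin{theorem}[Wood]\label{thm:Wood}
Let $G$ be abelian, and order the surjections $G_\Q\to G$ by the product of their ramified primes. Their restrictions to the decomposition groups at finitely many given odd primes have a limiting distribution, in which they are independent. At a prime $q\nmid n$, the probability of each ramified homomorphism is $1/q$ times that of each unramified one.
\end{theorem}

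\begin{proof}[Proof of Theorem \ref{thm:density}]
It is enough to count the $G$-fields with $h_K\le tE_K$. In this proof, constants may also depend on $t$.

(i) By Theorem \ref{thm:main}, these fields satisfy $s_K\le C$ and $h_K\le C$ for some $C$. We claim that only $O(1)$ of them have a given set $\mathcal R$ of ramified primes.

Since $G$ is solvable, $K$ is reached from $\Q$ by at most $\log_2n$ cyclic extensions of prime degree. Each field $F$ in this chain satisfies $h_F\le nh_K$. For a prime $\ell\mid n$, class field theory shows that the largest abelian extension of $F$ of exponent dividing $\ell$ that is unramified outside $\mathcal R$ and infinity has degree at most
\[
h_F\prod_{v}\bigl[F_v^\times:F_v^{\times\ell}\bigr]=O(1),
\]
where $v$ runs through the places above $\mathcal R$ and infinity. So there are $O(1)$ choices at each step, which proves the claim. By Landau's theorem, there are $O(X(\log\log X)^{C}/\log X)$ square-free integers up to $X$ with at most $C$ prime factors. This proves (i).

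(ii) Suppose first that $G$ is not cyclic. By (i) and Lemma \ref{lem:group}(iii), it suffices to show that $N_G(X)\gg X$ for large $X$. By Shafarevich's theorem \cite[Theorem 9.6.1]{NSW}, there is a surjection $\varphi:G_\Q\to G$. Let $Z\subseteq G$ be central of prime order $p$.

Let $\chi:G_\Q\to Z$ be a non-trivial character that is unramified at $p$ and at the primes where $\varphi$ is ramified. The image of $\varphi\chi$ maps onto $G/Z$. It also contains $Z$, which is the image of inertia at any prime where $\chi$ is ramified. So $\varphi\chi$ is surjective. There are $(p-1)^{j}$ such characters whose conductor is a given product of $j$ distinct admissible primes congruent to $1$ modulo $p$. By the standard count of characters of prime order, $\gg X$ of them have conductor at most $X$. Each field arises from at most $\#\mathrm{Aut}(G)$ surjections, so $N_G(X)\gg X$.

Now let $G$ be cyclic of composite order, and let $Z$ be a subgroup of prime order $p$. Let $\nu_y(K)$ be the number of primes $q\le y$ with $q\equiv1\pmod{2n}$ whose inertia and decomposition groups are both equal to $Z$. Since $N_G(Z)=G\ne Z$, none of these primes is $p$-special. By \eqref{eq:global}, the condition $h_K\le tE_K$ implies $\nu_y(K)\le C$, with $C$ independent of $y$.

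By Theorem \ref{thm:Wood}, the limiting distribution of $\nu_y$ is that of a sum of independent Bernoulli variables, and the variable at $q$ has mean at least $1/(2nq)$. The sum of these means diverges as $y\to\infty$. By Chebyshev's inequality, the density of the fields with $\nu_y(K)\le C$ tends to $0$ as $y\to\infty$.
\end{proof}

\section{Table}\label{sec:table}

Table \ref{tab} lists the non-cyclic groups of order less than $16$. Here $C_r$ is cyclic of order $r$, and $D_r$ is dihedral of order $2r$. The first row follows from Theorem \ref{thm:sqrt}. In the next two rows, a prime $q$ can be special only when $D=G$ and $e_q=6$. It is then $2$-special for $C_3\rtimes C_4$ and $3$-special for $C_6\times C_2$. By Theorem \ref{thm:local}, it contributes a factor $18$ or $12$, respectively, to the class number, and every other $q\in S$ contributes $e_q^2$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
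\hline
$G$ & Gauss type & $\theta$\\
\hline\hline
$C_2^2,\ C_2^3,\ C_4\times C_2,\ D_4,\ Q_8,\ C_3^2,\ D_6$ & no & $1/2$\\ \hline
$C_3\rtimes C_4$ & no & $\log6/\log18$\\ \hline
$C_6\times C_2$ & no & $\log6/\log12$\\ \hline
$S_3,\ D_5,\ A_4,\ D_7$ & yes & $1$\\ \hline
\end{tabular}
\medskip
\caption{Exponents $\theta$ such that $\#\Po(K)\ll h_K^{\theta}$ for all $G$-fields $K$.}\label{tab}
\end{table}

\end{document}
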